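# A short proof of the Fernández–Mira theorem on surfaces with holomorphic Abresch–Rosenberg differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández and Mira described the surfaces with holomorphic Abresch–Rosenberg differential in the homogeneous spaces $\mathbb E^3(\kappa,\tau)$ with $\kappa\le 8\tau^2$. We give a short proof of their theorem. For $\kappa<0$, the differential of a surface with non-constant mean curvature factors as a product of two $1$-forms, and this leads to a single equation for one real function. The proof also strengthens the theorem. In $\widetilde{\mathrm{PSL}}(2,\mathbb R)$, holomorphy always forces constant mean curvature, and the exceptional family allowed there by the original statement is empty.

## 1. The theorem

Let $\mathbb E^3(\kappa,\tau)$ be the homogeneous $3$-manifold with base curvature $\kappa$, bundle curvature $\tau$ and unit vertical Killing field $\xi$, where $\kappa\ne4\tau^2$. A *surface* is a smooth immersion $\psi:\Sigma\to\mathbb E^3(\kappa,\tau)$ of a connected oriented $2$-manifold. Let $\eta$ be its unit normal, $S$ its shape operator and $H$ its mean curvature, and write $\xi=T+u\eta$ with $T$ tangent.

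In a conformal parameter $z$, write the metric as $\lambda|dz|^2$ and put
$$p=\langle S\partial_z,\partial_z\rangle,\qquad A=\langle T,\partial_z\rangle,\qquad c=\kappa-4\tau^2,\qquad w=H+i\tau .$$
On a simply connected surface, the *data* $(\lambda,u,H,p,A)$ determine $\psi$ up to an ambient isometry [Da, Theorem 4.3].

Following [BT, FM], the *Abresch–Rosenberg differential* is $Q\,dz^2$, where
$$Q=2p-\frac{cA^2}{w}.$$
As in [FM], when $\tau=0$ we assume that $H$ has no zeros, so that $Q$ is defined.

**The exceptional surfaces** [FM, Example 3.2]. Take $\kappa=-1$, $\tau=0$ and $\delta=\pm1$. If $\delta=1$, write $z=r+i\theta$ and $\sqrt\delta=1$. If $\delta=-1$, write $z=\theta+ir$ and $\sqrt\delta=i$. Let $\alpha(r)$ be a solution, with $\alpha'\sin\alpha\neq0$, of
$$\alpha''=(\alpha')^2\cot\alpha-\delta\cos\alpha,\qquad\text{that is,}\qquad \Big(\frac{\alpha'}{\sin\alpha}\Big)'=-\delta\cot\alpha. \tag{1}$$
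The corresponding exceptional surface in $\mathbb H^2\times\mathbb R$ is the one with data
$$u=\cos\alpha,\quad H=\frac{\sin\alpha}2,\quad A=\frac{\sqrt\delta\,\sin\alpha}{2\alpha'},\quad \lambda=\frac1{(\alpha')^2},\quad p=\frac12-\frac{\delta\sin\alpha}{4(\alpha')^2}. \tag{2}$$
Section 5.1 gives explicit formulas for these surfaces and their symmetries.

**Theorem.** *Let $\psi:\Sigma\to\mathbb E^3(\kappa,\tau)$ be a surface on which $Q\,dz^2$ is holomorphic.*

1. *If $0\le\kappa\le8\tau^2$, then $H$ is constant.*
2. *If $\kappa<0$ and $\tau=0$, then either $H$ is constant or, after scaling to $\kappa=-1$, $\psi$ is a piece of an exceptional surface. Precisely, the universal cover of $\Sigma$ carries a holomorphic function $z$ without critical points in terms of which the data are given by (1) and (2).*
3. *If $\kappa<0$ and $\tau\ne0$, then $H$ is constant.*

### Previous results

Abresch and Rosenberg [AR1, AR2] proved that $wQ\,dz^2$ is holomorphic when $H$ is constant. Berdinsky and Taimanov [BT, Proposition 3] proved that holomorphy of $Q\,dz^2$ forces $H$ to be constant in the Heisenberg group ($\kappa=0$).

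Fernández and Mira [FM, Theorem 1.1] proved parts 1 and 2. They also proved a weaker form of part 3: either $H$ is constant, or the surface belongs to a family defined by an overdetermined system of PDEs [FM, Example 3.3]. Theirs is the only proof I know of. Their statement, with the exceptional family in part 3, is the one quoted in [Ta] and in the recent paper [AlR].

Alencar and Rosenberg [AlR] prove that for $\tau\neq0$ the differential $wQ\,dz^2$ is holomorphic only when $H$ is constant. When $H$ varies, holomorphy of $wQ$ and holomorphy of $Q$ are different conditions, so their theorem does not give the one above.

### What is new

Step 1 below, which gives part 1, is the short modulus argument of [BT, FM]. The simplification concerns the rest of the proof.

The proof in [FM] first excludes $Q\equiv0$ by a separate proposition. It then expresses the data through $H$ and its derivatives. Finally it derives an ODE for $\tau=0$ and, separately, the overdetermined system for $\tau\ne0$.

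We take $v=-4\operatorname{artanh}u$ as the unknown in place of $H$. A cancellation, which [FM] uses once for $Q=0$ and once for $Q=1$, then becomes the factorization
$$Q=A\,v_z .$$
This has three consequences.

- It shows that $Q\not\equiv0$, so the separate proposition is not needed.
- One substitution gives a single equation for $v$, valid for every $\tau$. For $\tau=0$ it is (1).
- For $\tau\ne0$ a calculus lemma shows that this equation has no solution, so the overdetermined system is never needed. This gives the stronger part 3, which to my knowledge is new.

No result of [FM] is used. The proof is in Section 3. Like the argument in [FM], it identifies the surfaces of part 2 near points where $dH\ne0$. Section 4 supplies the passage to the whole surface, which [FM] does not discuss.

## 2. Two ingredients

**The structure equations.** Let $J$ be the rotation by $\pi/2$ in $T\Sigma$. Every surface in $\mathbb E^3(\kappa,\tau)$ satisfies [Da, Corollary 3.2 and Proposition 3.3]
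$$|T|^2=1-u^2,\qquad \nabla_XT=u(SX-\tau JX),\qquad du(X)=-\langle SX-\tau JX,T\rangle,$$
$$(\nabla_XS)Y-(\nabla_YS)X=cu\big(\langle Y,T\rangle X-\langle X,T\rangle Y\big).$$
We have $\langle\partial_z,\partial_{\bar z}\rangle=\lambda/2$, $J\partial_z=i\partial_z$, $\nabla_{\partial_{\bar z}}\partial_z=0$ and $S\partial_z=H\partial_z+(2p/\lambda)\partial_{\bar z}$. Take $X=\partial_z$ in the third equation. In the second and fourth, take $X=\partial_{\bar z}$ and $Y=\partial_z$, and pair with $\partial_z$. The four equations give
$$
\begin{aligned}
&\text{(a)}\quad 4|A|^2=\lambda(1-u^2), &\qquad&\text{(b)}\quad A_{\bar z}=\tfrac12u\lambda w,\\
&\text{(c)}\quad u_z=-\bar wA-2p\bar A/\lambda, &&\text{(d)}\quad 2p_{\bar z}=\lambda(H_z+cuA).
\end{aligned}
$$

**Lemma.** *Let $v$ be a smooth function without critical points on a connected open subset of the plane. Suppose that $\nabla v$ makes the angle $\varphi(v)$ with a fixed axis and that $\Delta v=F(v)$, where $\varphi$ is smooth and $F$ has no zeros. Then $\varphi(v)$ is constant.*

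*Proof.* Fix a point, and let $v_0$ be the value of $v$ there. Rotate the coordinates $(x,y)$ so that $\nabla v$ is horizontal at that point. Nearby, $v_x\ne0$ and
$$v_y=f(v)\,v_x,\qquad f=\tan\big(\varphi-\varphi(v_0)\big).$$
Since $f(v_0)=0$, the level curve $v=v_0$ is a vertical segment. On it $v_{yy}=0$, so $v_{xx}=F(v_0)$ and hence $v_{xxy}=0$. Differentiating $v_y=f(v)v_x$ once and twice in $x$, we get on this segment
$$v_{xy}=f'(v_0)\,v_x^2,\qquad 0=f''(v_0)\,v_x^2+3f'(v_0)F(v_0).$$
If $f'(v_0)\neq0$, the second equation makes $v_x$ constant along the segment, which contradicts the first. So $\varphi'(v_0)=f'(v_0)=0$. ∎

## 3. Proof of the theorem

Assume that $H$ is not constant, so that the open set $U=\{dH\ne0\}$ is nonempty.

**Step 1: an algebraic relation.** By (b) and (d),
$$0=Q_{\bar z}=\lambda H_z+\frac{cA^2}{w^2}H_{\bar z}.$$
On $U$ we have $|H_z|=|H_{\bar z}|\ne0$, so $|c||A|^2=\lambda|w|^2$. By (a), this says
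$$|c|(1-u^2)=4(H^2+\tau^2).$$
Since $H\not\equiv0$ on $U$, it follows that $|\kappa-4\tau^2|>4\tau^2$. Thus $\kappa<0$ or $\kappa>8\tau^2$, which proves part 1.

From now on $\kappa<0$. Scale the ambient metric so that $c=-1$. The relation on $U$ becomes
$$|A|^2=\lambda|w|^2,\qquad\text{equivalently}\qquad u^2+4H^2+4\tau^2=1. \tag{3}$$

**Step 2: the factorization.** Wherever (3) holds, $A\neq0$ and $|u|<1$, because $w\neq0$. Put $v=-4\operatorname{artanh}u$. By (3) we have $\bar wA=(A^2/w)\bar A/\lambda$, so (c) reads $u_z=-Q\bar A/\lambda$. Multiplying by $A$ and using (a), we obtain
$$Q=A\,v_z. \tag{4}$$

**Step 3: one equation.** Work in a small disc on which (3) holds and $du\ne0$. Every point of $U$ with $H\ne0$ has such a neighbourhood, since $u\,du=-4H\,dH\neq0$ there.

By (4), $Q\ne0$, so we may choose $z$ with $Q=1$. Then $A=1/v_z$ and $\lambda=|wv_z|^{-2}$. With $\Delta=4\partial_z\partial_{\bar z}$, equation (b) becomes
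$$\Delta v=-\frac{2u}{\bar w}\,\frac{v_z}{v_{\bar z}}. \tag{5}$$
Here $\Delta v$ is real, $v_z/v_{\bar z}$ has modulus one, and $u\ne0$ on a dense set. Hence, with one fixed choice of sign,
$$\frac{v_z}{v_{\bar z}}=\pm\frac{\bar w}{|w|},\qquad \Delta v=\mp\frac{2u}{|w|}. \tag{6}$$

**Step 4: conclusion.**

*Suppose $\tau\ne0$.* Near a point of $U$ with $H\ne0$ we have $u\ne0$, and by (3) both $u$ and $w$ are smooth functions of $v$. The angle $\varphi$ of $\nabla v$ satisfies $e^{-2i\varphi}=v_z/v_{\bar z}$, so (6) gives both hypotheses of the Lemma. Hence $\varphi$ is constant, and by (6) so is $\arg(H+i\tau)$. As $\tau\neq0$, this contradicts $dH\ne0$. Part 3 follows.

*Suppose $\tau=0$.* Then (6) gives $v_z=\delta v_{\bar z}$ with $\delta=\pm1$, so $v$ depends only on the variable $r$ of Section 1. By (3) we may write $u=\cos\alpha(r)$ and $2H=\sin\alpha(r)$. Then $v'=4\alpha'/\sin\alpha$, and (5) reads $v''=-4\delta\cot\alpha$. This is (1). The formulas
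$$A=\frac1{v_z}=\frac{2\sqrt\delta}{v'},\qquad \lambda=\frac{|A|^2}{H^2},\qquad 2p=1-\frac{A^2}{H}$$
are (2). This proves part 2 near every point of $U$.

## 4. From $U$ to the whole surface in part 2

Here $\kappa=-1$ and $\tau=0$. We show that the hypotheses of Step 3, namely (3) and $du\ne0$, hold on all of $\Sigma$. Since $Q\not\equiv0$, its zeros are isolated, so the set $\{Q\ne0\}$ is connected and dense.

*Relation (3) holds everywhere.* On the closure $\overline U$, the function $u^2+4H^2-1$ vanishes with all its derivatives, and (4) holds. Let $q\in\overline U\setminus U$ with $Q(q)\ne0$. Then $dH(q)=0$, and $du(q)\ne0$ by (4). The first derivatives of $u^2+4H^2-1$ give $u(q)=0$. The second derivatives then give
$$4H\operatorname{Hess}H=-du\otimes du\ne0\quad\text{at }q.$$
So the critical points of $H$ near $q$ lie on a smooth curve, and $q$ is interior to $\overline U$. Thus $\overline U\cap\{Q\ne0\}$ is nonempty, open and closed in $\{Q\ne0\}$. Hence $\overline U=\Sigma$.

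*The form $du$ has no zeros.* The height function $h$ of the surface in $\mathbb H^2\times\mathbb R$ satisfies $h_z=A\ne0$. By Step 4, near each point of $U$ both $h$ and $v$ depend only on $r$. So $dh\wedge dv=0$ on $\overline U=\Sigma$. Locally, then, $v=V(h)$, and (4) gives $Q=V'(h)h_z^2$. A zero of $Q$ would therefore lie on a curve of zeros, which is impossible. By (4), $du\ne0$ everywhere.

On the universal cover, let $z$ be a primitive of a square root of the Abresch–Rosenberg differential, and choose $\alpha$ with $(u,2H)=(\cos\alpha,\sin\alpha)$. Steps 3 and 4 give (1) and (2) near every point. By connectedness and uniqueness for ODEs, the sign $\delta$ and the maximal solution of (1) are the same at all points. This completes the proof of the Theorem. ∎

## 5. Remarks on the examples in [FM]

The proof above does not depend on this section.

### 5.1. The exceptional surfaces and their symmetry

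Given a solution of (1), put $\ell=1/\alpha'$ and $m=\delta\alpha'/(2\sin\alpha)$. Define $\rho(r)$ and $h(r)$ by
$$\rho'=\delta\ell\cos\alpha,\qquad h'=\delta\ell\sin\alpha .$$
Equation (1) gives $m'=-m\rho'$ and $(\ell-m)'=(\ell-m)\rho'$. So $\ell=ae^\rho+be^{-\rho}$ for constants $a,b$ with
$$ab=m(\ell-m)=\frac{2\delta\sin\alpha-(\alpha')^2}{4\sin^2\alpha}.$$
The metric $d\rho^2+(ae^\rho+be^{-\rho})^2d\theta^2$ has curvature $-1$. After developing it into $\mathbb H^2$, the map
$$(r,\theta)\longmapsto\big(\rho(r),\theta,h(r)\big)$$
is an immersion into $\mathbb H^2\times\mathbb R$ with unit normal $-\sin\alpha\,\partial_\rho+\cos\alpha\,\partial_h$.

Its $\lambda$, $u$ and $A=h_z$ are those of (2). Since $h''=\ell^2\sin\alpha\cos\alpha$, equation (b) gives $2H=\sin\alpha$. Then (3) holds, so (4) gives $Q=1$, and $p$ is also as in (2). Thus every exceptional surface exists and has holomorphic $Q$ and non-constant $H$.

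The translations in $\theta$ come from a one-parameter group of isometries of $\mathbb H^2$. This group is elliptic, parabolic or hyperbolic according as $ab<0$, $ab=0$ or $ab>0$. All three cases occur, because $\alpha$ and $\alpha'$ can be prescribed at a point. The word "rotational" in [FM] should be read in this wider sense.

### 5.2. Example 3.3 of [FM] is empty

Part 3 contradicts the existence claim made in that example, so we also check the example directly. For $\tau\ne0$ it asks for a function $H$ with $H_z\ne0$ and $4H^2+\kappa<0$ such that $H_z^2(H+i\tau)$ is real and
$$\big(\log(H^2+\tau^2)\big)_{z\bar z}=\frac{8H^2|H_z|^2}{(H^2+\tau^2)(4H^2+\kappa)}+\frac{H_z^2(H+i\tau)(4H^2+\kappa)}{4|H_z|^2(H^2+\tau^2)} .$$

The reality condition gives $H_z^2(H+i\tau)/|H_z|^2=\pm\sqrt{H^2+\tau^2}$. On a disc where $H\ne0$, the equation therefore has the form
$$\Delta H+\beta(H)|\nabla H|^2=\pm\frac{(4H^2+\kappa)\sqrt{H^2+\tau^2}}{2H}$$
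with $\beta$ smooth. Put $v=V(H)$, where $V'=\exp\int\beta$. Then $\Delta v$ is a nowhere vanishing function of $v$. Up to a constant, the angle of $\nabla v$ is $-\frac12\arg(H+i\tau)$, which is a non-constant function of $v$. This contradicts the Lemma, so the system has no solution.

The existence argument in [FM] writes the reality condition as $H_t=f(H)H_s$, where $z=s+it$, and solves it by $s+tf(H)=g(H)$. It then obtains $g$ from an ODE that contains $t$ as a parameter. Once $g$ depends on $t$, the implicit relation no longer implies $H_t=f(H)H_s$. This does not affect the truth of [FM, Theorem 1.1], which follows from the Theorem above.

## References

[AR1] U. Abresch and H. Rosenberg, *A Hopf differential for constant mean curvature surfaces in $\mathbb S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$*, Acta Math. 193 (2004), 141–174.

[AR2] U. Abresch and H. Rosenberg, *Generalized Hopf differentials*, Mat. Contemp. 28 (2005), 1–28.

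[AlR] H. Alencar and H. Rosenberg, *Only constant mean curvature surfaces in $E(\kappa,\tau)$, $\tau\ne0$, have a holomorphic original Abresch–Rosenberg differential*, arXiv:2610.41197 (2026).

[BT] D. A. Berdinsky and I. A. Taimanov, *Surfaces in three-dimensional Lie groups*, Siberian Math. J. 46 (2005), 1005–1019.

[Da] B. Daniel, *Isometric immersions into 3-dimensional homogeneous manifolds*, Comment. Math. Helv. 82 (2007), 87–131.

[FM] I. Fernández and P. Mira, *A characterization of constant mean curvature surfaces in homogeneous 3-manifolds*, Differential Geom. Appl. 25 (2007), 281–289. References here are to the version arXiv:math/0512280.

[Ta] I. A. Taimanov, *Surfaces in three-dimensional Lie groups in terms of spinors*, arXiv:0712.4139 (2007).
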